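\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exa}{Example}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the characterization of\\ shortest geodesics on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neumann-Coto proved that curves in minimal position on a closed surface can all
be made shortest geodesics by one Riemannian metric, with each length equal to
the number of crossings along the curve. We give a short self-contained proof,
in which a single construction covers multiple points, homotopic curves and
powers of one-sided curves.
\end{abstract}

An essential closed curve on a closed Riemannian surface is a {\sl shortest
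geodesic} if no free homotopy can shorten it. By the work of Freedman, Hass and
Scott \cite{FHS} and of Hass and Rubinstein \cite{HR}, such curves cross
themselves and each other as few times as possible, multiple covers aside.
Neumann-Coto \cite[Theorem 1.1]{NC} proved the converse: every minimal
configuration is realized by shortest geodesics, and the length of each can be
made equal to the number of crossings along it. For curves with only double
points, Hass and Scott \cite{HS} also credit the existence of a realizing metric
to the thesis of Shepard \cite{Sh}, which we have not seen.

The proof in \cite{NC} inflates the metric away from the curves, an idea
attributed there to Bonahon. What remains is to assign lengths to the arcs of
the configuration so that every competing curve with a corner is strictly too
long. This is done by counting crossings with auxiliary curves. They are
constructed in five cases, four of which concern one-sided curves, and are
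checked in cyclic covering spaces. A further adjustment, with its own
exceptional case, produces the required total lengths.

In this paper we keep from \cite{NC} the inflation of the metric and the idea of
measuring arcs by curves that run close to the given curves and to their
competitors. The case analysis is replaced by one count of chords in a disc. We
start from explicit arc lengths, all equal to 1 in general position, which
already have the right totals. The count shows that no competitor is too short,
and that a one-sided competitor with a corner is always too long. It also
supplies a perturbation that breaks the remaining ties and leaves the totals
unchanged. Only elementary facts about surfaces are used.

A curve with no crossings cannot have length 0, and a remark in \cite{NC}
assigns it length 1. We obtain any length less than 1, and the length 1 itself
except in one situation. The second section shows that in this situation
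length 1 can be impossible.

\section{Realizing minimal configurations.}

Let $S$ be a closed connected surface. Curves are closed and unoriented, and
$a\simeq b$ means that $a$ and $b$ are freely homotopic. Put $\eps(a)=1$ if $a$
is one-sided (orientation-reversing) and $\eps(a)=0$ if it is two-sided.

As in \cite{NC}, crossings are counted in the source. For transverse curves,
$|a\cap b|$ is the number of pairs $(x,y)$ with $a(x)=b(y)$, and $I(a,b)$ is its
minimum over the two homotopy classes. Allowing corners away from the crossings
does not change this minimum. For a self-transverse immersed curve, $s(a)$ is
the number of ordered pairs $x\ne y$ with $a(x)=a(y)$, so a double point counts
twice.

A {\sl minimal configuration} is a family $c_1,\dots,c_n$ of essential,
transverse and self-transverse immersed curves, taken up to ambient isotopy,
such that
\begin{itemize}
\item no $c_i$ is homotopic to a proper power of a two-sided curve;
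\item each $s(c_i)$ is least possible in the class of $c_i$, and
$|c_i\cap c_j|=I(c_i,c_j)$ for $i\ne j$.
\end{itemize}
(These minima can always be attained simultaneously \cite{GS1}, so it is
equivalent to minimize the total.) The number of crossings along $c_i$ is
\[
N_i=s(c_i)+\sum_{j\ne i}|c_i\cap c_j| .
\]
We call $c_i$ {\sl isolated} if $N_i=0$. The crossing points cut the curves
into {\sl arcs}, and a {\sl lobe} is an arc with both ends at the same double
point.

\begin{thm}\label{main}
Every minimal configuration $c_1,\dots,c_n$ in $S$ is realized by shortest
geodesics of a Riemannian metric in which each non-isolated $c_i$ has length
$N_i$. The isolated curves can be given any common length $\lambda\in(0,1)$, and
also the length $\lambda=1$ if none of them is homotopic to a lobe.
\end{thm}

\begin{rem}
The surface may be non-orientable, and any number of branches may meet at a
point. Homotopic curves are allowed, and so are squares and odd powers of
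one-sided curves.
\end{rem}

Regard $G=\bigcup c_i$ as a graph whose edges are the arcs, with one vertex
added on each isolated curve. Let $m_v$ be the number of branches through the
vertex $v$. Choose disjoint round coordinate discs $D_v$ centred at the
vertices, such that $G\cap D_v$ consists of $m_v$ diameters. At a double point
this is only a choice of coordinates. At a point of higher multiplicity it may
take an ambient isotopy, smooth except at that point, and this does not change
the configuration. From now on {\sl diameters} and {\sl radii} are those
contained in $G$.

A {\sl polygonal curve} is a closed edge path in $G$ that, read cyclically,
never backtracks. Each of its visits to a vertex uses a set of two distinct
radii, which we call a {\sl passage}. A passage that is not a diameter is a
{\sl corner}. Every diameter occurs exactly once among the passages of
$c_1,\dots,c_n$, and the polygonal curves without corners are the iterates
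$c_k^r$. A {\sl weight} is a real function on the set of arcs. Its value on a
polygonal curve is the sum over the arcs traversed, with multiplicity.

The first lemma plays the role of Lemmas 1.2 and 1.3 of \cite{NC}. We prove it
by compactness.

\begin{lem}\label{metric}
Let $\ell$ be a positive weight. Suppose that for every $i$ and every polygonal
curve $p\simeq c_i$ we have $\ell(p)\ge\ell(c_i)$, with strict inequality if $p$
has a corner. Then some Riemannian metric makes each $c_i$ a shortest geodesic
of length $\ell(c_i)$.
\end{lem}

\begin{proof}
Make the $D_v$ Euclidean discs of small radius, and join them by thin flat
rectangles having the arcs as midlines, so that each arc $e$ has total length
$\ell(e)$. Let $g_0$ be a metric on $S$ that agrees with this one near $G$. Take
a smooth function $f\ge0$ whose zero set is $G$, and put $g_k=(1+kf)g_0$. Each
$c_i$ has length $\ell(c_i)$ in every $g_k$. We claim that $g_k$ works for large
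$k$.

If not, then for some $i$ and infinitely many integers $k>0$ there is a curve
$\gamma_k\simeq c_i$ of $g_k$-length less than $\ell(c_i)$. Its $g_0$-length is
also less than $\ell(c_i)$. Parametrize these curves with constant $g_0$-speed.
By the Arzel\`a--Ascoli theorem a subsequence converges uniformly to a curve
$\gamma\simeq c_i$ of $g_0$-length at most $\ell(c_i)$. This curve lies in $G$.
Otherwise, being nonconstant, it would have a subpath with distinct endpoints on
which $f>0$, and the $g_k$-lengths of the corresponding subpaths of $\gamma_k$
would tend to infinity.

Pull $\gamma$ tight in the graph $G$ to get a polygonal curve $p$. Then
$\ell(p)\le\operatorname{length}(\gamma)\le\ell(c_i)$. By hypothesis both are
equalities and $p$ has no corner. Since the tightening saved no length, $\gamma$
is a monotone parametrization of $p$.

Having no corner, $p$ is the image of the core of a thin flat annulus or
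M\"obius band under a local isometry to $(S,g_0)$. For large $k$ in the
subsequence, $\gamma_k$ is uniformly close to $\gamma$, so it lifts to a curve
going once around this band. Orthogonal projection to the core does not increase
length. Hence $\gamma_k$ has $g_0$-length at least $\ell(p)=\ell(c_i)$, a
contradiction.
\end{proof}

The next lemma is the only place where the hypothesis on powers is used. It is
known (compare \cite{FHS,HR,GS1,GS2}), and we include a proof for completeness.

\begin{lem}\label{self}
Each curve $c$ of a minimal configuration satisfies $I(c,c)\ge s(c)+\eps(c)$.
\end{lem}

\begin{proof}
In the projective plane $s(c)=0$ and any two essential curves meet. Otherwise
give $S$ a flat or hyperbolic metric. Then $c\simeq\gamma^r$ for a
self-transverse closed geodesic $\gamma$. Put $t=s(\gamma)$ and $\eps=\eps(c)$.
It suffices to show that
\[
s(c)\le r^2t+\eps(r-1)\qquad\text{and}\qquad I(c,c)\ge r^2t+\eps r .
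\]

For the first inequality we draw a curve going $r$ times around the normal
bundle of $\gamma$. If $\eps=0$, then by hypothesis either $r=1$, or $r=2$ and
$\gamma$ is one-sided. We take the core or the boundary of a thin M\"obius band,
and both are embedded. If $\eps=1$, then $r$ is odd and the bundle is
$\mathbb R^2/(x,y)\sim(x+1,-y)$. We take the graph $y=\eta\cos(\pi x/r)$. It has
$s=r-1$, since for each integer $0<k<r$ the nonzero sinusoid
$\cos(\pi x/r)-(-1)^k\cos(\pi(x+k)/r)$ has exactly one zero modulo $r$. When the
curve is close enough to the core, mapping it to $S$ adds $r^2t$ to the count.

For the second inequality let $a,b\simeq c$ be transverse. Let $\hat S$ be the
covering of $S$ corresponding to the cyclic group generated by $\gamma^r$. It is
an annulus or M\"obius band whose core is a simple geodesic lifting $\gamma^r$.
The curve $a$ has a closed lift $\hat a$ homotopic to the core, and $|a\cap b|$
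is the total number of crossings of $\hat a$ with the components of the
pull-back of $b$ to $\hat S$.

The preimage of the core in the Euclidean or hyperbolic plane is a single line.
So a geodesic of $\hat S$ that crosses the core does so only once, and diverges
from it in both directions. The pull-back of $\gamma^r$ therefore has $r^2t$
components that are proper lines crossing the core once. If $\eps=1$ it also has
$r$ components that go once around the one-sided core. All these components have
mod 2 intersection number 1 with the core. A homotopy from $\gamma^r$ to $b$
lifts to a homotopy that moves points a bounded distance, so it preserves these
numbers. Thus $r^2t+\eps r$ components of the pull-back of $b$ must meet
$\hat a$.
\end{proof}

\bigskip
\noindent{\bf Doubling a polygonal curve}
\medskip

For polygonal curves $p$ and $q$ define
\[
\pr pq=\frac12\sum_{X,Y}\#(Y\setminus X),
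\]
where $X$ and $Y$ run over all pairs of passages of $p$ and $q$ at a common
vertex. This pairing is symmetric, because $X$ and $Y$ both have two elements.
For fixed $p$ it is a weight: each end of an arc receives $\frac12$ from each
passage of $p$ that visits the vertex at that end without using that end. Two
distinct diameters contribute 1 and two equal ones contribute 0. Hence
$\pr{c_i}{c_j}=|c_i\cap c_j|$ for $i\neq j$ and $\pr{c_i}{c_i}=s(c_i)$, and
minimality and Lemma \ref{self} give
\begin{equation}\label{min}
I(c_i,c_j)=\pr{c_i}{c_j}\quad(i\ne j),\qquad
I(c_i,c_i)\ge\pr{c_i}{c_i}+\eps(c_i).
\end{equation}

Our first approximation to the arc lengths is the weight
\[
L=\sum_j\pr{c_j}{\,\cdot\,}.
\]
It satisfies $L(c_i)=N_i$. An arc from $v$ to $v'$ has weight
$\frac12(m_v-1)+\frac12(m_{v'}-1)$, which is at least 1 unless the arc is an
isolated curve. The value $L(p)$ is the sum of $m_v-1$ over the passages of $p$,
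so it is an integer.

\begin{lem}\label{double}
For each polygonal curve $p$ there is a weight $w_p$ such that
$w_p(q)\ge I(p,q)$ for all polygonal curves $q$, and:
\begin{itemize}
\item[\rm(a)] if $p$ has no corner, then $\sum_jw_p(c_j)\le L(p)+\eps(p)$;
\item[\rm(b)] if $p$ has a corner, then $w_p(c_j)\le\pr{c_j}p$ for every $j$;
\item[\rm(c)] if $p$ has a corner and is two-sided, then $w_p(p)>I(p,p)$.
\end{itemize}
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35]
\foreach \s/\n in {0/a,3/b,6/c}{
 \begin{scope}[xshift=\s cm]
  \draw[gray] (0,0) circle (1);
  \draw[gray] (30:1)--(210:1) (90:1)--(270:1) (150:1)--(330:1);
  \node at (0,-1.25) {\small \n};
 \end{scope}}
\draw[very thick] (30:1)--(210:1);
\draw[dashed] (40:1)--(200:1) (20:1)--(220:1);
\begin{scope}[xshift=3cm]
 \draw[very thick] (30:1)--(0,0)--(150:1);
 \draw[dashed] (42:1)--(138:1) (18:1)--(162:1);
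 \draw[thick,dotted] (30:1)--(150:1);
\end{scope}
\begin{scope}[xshift=6cm]
 \draw[very thick] (30:1)--(0,0)--(150:1);
 \draw[dashed] (42:1)--(162:1) (18:1)--(138:1);
\end{scope}
\end{tikzpicture}
\caption{A passage (bold) and its two chords (dashed). The dotted segment is
the shortcut used to prove part (c).}
\end{figure}

\begin{proof}
Each time $p$ runs along an arc, draw two close parallel strands, one on each
side, stopping at the boundaries of the discs. For each passage this marks four
points on $\partial D_v$, a pair next to each of its two radii. Join one pair to
the other by two disjoint straight chords (Figures 1a and 1b). The strands and
chords bound an immersed band whose core is homotopic to $p$. If $p$ is
two-sided, they form two curves $p',p''\simeq p$. If $p$ is one-sided, we get two
such curves by crossing the chords at one passage (Figure 1c), and we choose this
passage to be a corner if $p$ has one. We may assume that no chord contains a
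vertex. For each arc $e$ put
\[
w_p(e)=\tfrac12\bigl(|p'\cap e|+|p''\cap e|\bigr).
\]
Then $w_p(q)$ is the average of $|p'\cap q|$ and $|p''\cap q|$, so it is at least
$I(p,q)$.

Let $X$ be a passage of $p$ and $Y$ a diameter of the same disc. A chord crosses
$Y$ once if $Y$ separates its ends, and otherwise misses it. If $X$ and $Y$ share
no radius, the two chords of $X$ cross $Y$ at most twice in all. If they share
one radius, three of the four marked points are on the same side of $Y$, so there
is one crossing. If $X=Y$, there is no crossing when the chords are disjoint, and
there are two when they are crossed. So the number of crossings is at most
$\#(Y\setminus X)$, except in this last situation. That situation occurs only if
$p$ is one-sided and has no corner, and then only once. Summing over $X$ and $Y$
and using the symmetry of the pairing gives (a) and (b).

For (c), take a corner of $p$. Its radii bound a sector of angle less than
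$\pi$. One of its two chords has both ends just outside this sector, and so
crosses both radii (Figure 1b). Homotope $p$ by replacing this corner with the
segment joining its ends, keeping $p'$ and $p''$ fixed. The segment misses that
chord. Any other chord meets the segment at most once, and only if it separates
the ends of the segment, in which case it also met the corner. So the number of
crossings with $p'$ and $p''$ has strictly decreased from $2w_p(p)$, and it is
still at least $2I(p,p)$.
\end{proof}

\bigskip
\noindent{\bf Choice of lengths}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that every polygonal curve $p\simeq c_i$ satisfies
\begin{equation}\label{weak}
L(p)\ge N_i .
\end{equation}
If $p$ has no corner, Lemma \ref{double}(a) and \eqref{min} give
\[
L(p)+\eps(p)\ \ge\ \sum_jI(c_i,c_j)\ \ge\ N_i+\eps(c_i),
\]
and $\eps(p)=\eps(c_i)$. If $p$ has a corner, Lemma \ref{double}(b) and
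\eqref{min} give
\begin{equation}\label{chain}
\pr{c_j}p\ \ge\ w_p(c_j)\ \ge\ I(p,c_j)\ \ge\ \pr{c_i}{c_j}
\qquad\text{for every }j,
\end{equation}
and we sum over $j$.

Call a polygonal curve $p$ a {\sl tie} if it has a corner and, for some $i$, both
$p\simeq c_i$ and $L(p)=N_i$. There are finitely many ties, since a polygonal
curve $p$ with a corner has at most $L(p)$ arcs. For a tie, all the inequalities
in \eqref{chain} are equalities. Taking $j=i$ and comparing with \eqref{min}, we
see that {\sl every tie is two-sided}.

For each tie $p$ choose such an index $i$, and define the weight
\[
u_p=w_p-\pr{c_i}{\,\cdot\,}.
\]
Equality in \eqref{chain} says that $u_p(c_j)=0$ for all $j$. If $q$ is any tie,
equality in \eqref{chain} for $q$ gives $\pr{c_i}q=I(q,c_i)=I(p,q)$. Therefore
\[
u_p(q)=w_p(q)-I(p,q)\ge0,
\]
and by Lemma \ref{double}(c) the inequality is strict when $q=p$. So the sum $u$
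of all the $u_p$ vanishes on every $c_j$ and is positive on every tie.

Let $\lambda$ be as in the statement. The desired length of $c_i$ is
$\lambda_i=\max(N_i,\lambda)$. Choose $\theta<1$ with
$\theta(\lfloor\lambda_i\rfloor+1)>\lambda_i$ for all $i$. Put $\ell=\lambda$ on
the isolated curves, and on all other arcs put
\[
\ell=L+\delta u,
\]
where $\delta>0$ is so small that $\ell\ge\theta L$. Then $\ell$ is positive and
$\ell(c_i)=\lambda_i$. Now let $p\simeq c_i$ be polygonal.
\begin{itemize}
\item If $p$ has no corner, say $p=c_k^r$, then $rN_k\ge N_i$ by \eqref{weak}, so
$\ell(p)=r\lambda_k\ge\lambda_i$.
\item If $p$ has a corner and $L(p)=N_i$, then $p$ is a tie and $N_i\ge1$, so
$\ell(p)>N_i=\lambda_i$.
\item If $p$ has a corner and $L(p)>N_i$, then the integer $L(p)$ exceeds
$\lambda_i$. (When $N_i=0$ and $\lambda=1$, this is because $L(p)=1$ only for a
lobe.) So $\ell(p)\ge\theta L(p)>\lambda_i$.
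\end{itemize}
Thus Lemma \ref{metric} applies to $\ell$ and gives the required metric.
\end{proof}

\begin{rem}
Since $\delta$ can be arbitrarily small, the proof also controls the individual
arcs. For a configuration in general position without isolated curves, all arcs
can be given lengths as close to 1 as we wish. If moreover all the curves are
one-sided, there are no ties and every arc gets length exactly 1.
\end{rem}

\section{Isolated curves.}

The remark following Theorem 1.1 of \cite{NC} gives length 1 to the isolated
curves with no condition on lobes. The next example shows that some condition is
needed, and that $(0,1)$ is exactly the set of values of $\lambda$ that work for
all configurations.

\begin{exa}
In a closed orientable hyperbolic surface take an embedded pair of pants with
geodesic boundary. Let $c_2$ and $c_3$ be two of its boundary curves, and let
$c_1$ be the figure-eight geodesic inside it whose lobes are homotopic to $c_2$
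and $c_3$. The three curves are primitive and pairwise disjoint, and $c_1$ is not
homotopic to a simple curve. So they form a minimal configuration, with $N_1=2$
and $N_2=N_3=0$.

Suppose that some metric realizes this configuration by shortest geodesics. Each
lobe of $c_1$ has a corner, so it is strictly longer than a shortest curve in its
class. Hence
\[
\operatorname{length}(c_1)>\operatorname{length}(c_2)+\operatorname{length}(c_3).
\]
If $c_1$ has length 2 and $c_2$ and $c_3$ have length $\lambda$, this forces
$\lambda<1$.
\end{exa}

\end{document}
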